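\documentclass{amsart}

\usepackage{amsmath,amssymb,url}

\title[Separating the Feiner Hierarchies]{Separating the Feiner Hierarchies in the Intermediate Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{question}[defn]{Question}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\converges}{\mathord{\downarrow}}
\newcommand{\diverges}{\mathord{\uparrow}}
\newcommand{\w}{\omega}
\newcommand{\uleq}{\leq_{\mathrm u}}
\newcommand{\uequiv}{\equiv_{\mathrm u}}
\newcommand{\B}{\mathcal B}
\newcommand{\seq}[1]{\mathbf{#1}}

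\begin{document}


\begin{abstract}
Hirschfeldt, Kach, and Montalb\'an built an intermediate c.e.\ set
that is low for $\Sigma$-Feiner, and conjectured that a c.e.\ set can
be low, or high, for $\Delta$-Feiner while being intermediate for
$\Sigma$-Feiner. We prove both conjectures as the extreme cases of a
theorem about an arbitrary c.e.\ set $X$: every countable partial
order embeds into the classes $\Sigma^0_{(n)}(A)$, where $A$ ranges
over the c.e.\ sets with $\Delta^0_{(n)}(A)=\Delta^0_{(n)}(X)$. We
then determine exactly which countable patterns of inclusions can hold
among the Feiner $\Sigma$-classes and, simultaneously, among the
Feiner $\Delta$-classes of c.e.\ sets. We also show that an
intermediate c.e.\ set can be low for $\Sigma$-Feiner and still
compute a Boolean algebra with no computable copy.
\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

Feiner~\cite{Fein1970} obtained a c.e.\ Boolean algebra without a
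computable copy by coding a set whose $n$th bit needs a number of
jumps that grows with $n$. The resulting complexity classes have since
been used in computable algebra~\cite{AsKn2000,Kach2010} and
computable topology~\cite{Boss2025}. Hirschfeldt, Kach, and
Montalb\'an~\cite{HKM} used their relativizations to classify the
\emph{intermediate} c.e.\ degrees, those that are not low$_k$ or
high$_k$ for any $k$.

\begin{defn}
Let $X \subseteq \w$, $a \geq 0$, and $b \geq 1$, and read $X^{(-1)}$
as $X$. The class $\Sigma^0_{(bn+a)}(X)$ consists of the sets
\[
\{n : \Phi_e^{X^{(bn+a-1)}}(n)\converges\}, \qquad e \in \w.
\]
The class $\Delta^0_{(bn+a)}(X)$ consists of the sets whose
characteristic function has the form
$n \mapsto \Phi_e^{X^{(bn+a-1)}}(n)$. We write
\begin{align*}
X \leq_\Sigma Z &\iff \Sigma^0_{(n)}(X) \subseteq \Sigma^0_{(n)}(Z),\\
X \leq_\Delta Z &\iff \Delta^0_{(n)}(X) \subseteq \Delta^0_{(n)}(Z).
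\end{align*}
\end{defn}

If $\Gamma$ is one of these classes, $X$ is \emph{low for $\Gamma$}
when $\Gamma(X) \subseteq \Gamma(\emptyset)$, \emph{high for $\Gamma$}
when $\Gamma(\emptyset') \subseteq \Gamma(X)$, and \emph{intermediate
for $\Gamma$} otherwise. For $\Gamma=\Sigma^0_{(n)}$ and
$\Gamma=\Delta^0_{(n)}$ one speaks of being low, high, or intermediate
for \emph{$\Sigma$-Feiner} and for \emph{$\Delta$-Feiner}.

The main results of~\cite{HKM} are that some intermediate c.e.\ set is
low for $\Sigma$-Feiner, some intermediate c.e.\ set is high for
$\Sigma$-Feiner, and some c.e.\ set is intermediate for
$\Delta$-Feiner (Theorems 3.4--3.6 there). The last is proved by
building two $\leq_\Delta$-incomparable sets. None of these examples
distinguishes the two hierarchies. Conjectures 3.7 and 3.8
of~\cite{HKM} assert that there are c.e.\ sets that are intermediate
for $\Sigma$-Feiner and are, respectively, low and high for
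$\Delta$-Feiner. We know of no earlier progress on either.

\subsection*{Our Results}

We show that the two hierarchies differ everywhere in the c.e.\ sets.
For each c.e.\ set $X$, every countable partial order embeds into the
c.e.\ sets $A \equiv_\Delta X$ ordered by $\leq_\Sigma$
(Theorem~\ref{thmSplit}). The cases $X=\emptyset$ and $X=\emptyset'$
prove the two conjectures. Thus, for c.e.\ sets,
\begin{align*}
\text{low for $\Sigma$-Feiner} &\subsetneq \text{low for $\Delta$-Feiner},\\
\text{high for $\Sigma$-Feiner} &\subsetneq \text{high for $\Delta$-Feiner},
\end{align*}
and all five classes of intermediate degrees proposed in~\cite{HKM}
are nonempty.

We then find all universal laws relating the preorders $\leq_\Sigma$
and $\leq_\Delta$ and the sets $\emptyset$ and $\emptyset'$. Three are
evident from~\cite{HKM}: $\leq_\Sigma$ implies $\leq_\Delta$, the sets
$\emptyset$ and $\emptyset'$ are least and greatest, and
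$\emptyset' \nleq_\Delta \emptyset$. There is a fourth:
\[
X \leq_\Delta \emptyset \ \text{ and } \ \emptyset' \leq_\Delta Z
\quad \Longrightarrow \quad X \leq_\Sigma Z.
\]
Theorem~\ref{thmConfig} says that every pair of preorders on a
countable set that obeys these four laws is realized by c.e.\ sets. In
both theorems the sets can be chosen to have intermediate degree.

Both theorems hold for all parameters $a,b$ at once. This needs proof,
because lowness and highness do depend on the parameters, contrary
to~\cite[Proposition 2.4]{HKM}. In Proposition~\ref{propParam} we give
a c.e.\ set that is low for $\Sigma^0_{(3n)}$ and high for
$\Sigma^0_{(3n+1)}$. The three existence theorems of~\cite{HKM} are
proved there for $b=1$, and are unaffected as stated above.

\subsection*{An Application to Computable Structures}

A set that is not low for $\Sigma$-Feiner computes a Boolean algebra
with no computable copy~\cite[Corollary 1.3]{HKM}; see also
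Remark~\ref{rmkParity}. Hence some intermediate c.e.\ set computes
such an algebra~\cite[Corollary 1.4]{HKM}. In the other direction,
Knight and Stob~\cite{KnSt2000} showed that low$_4$ Boolean algebras
have computable copies. By work of Kach~\cite{Kach2010}, so do the
Boolean algebras of depth zero and rank $\w$ that are computable in a
set that is low for $\Sigma$-Feiner. We show that this last fact does
not extend to all Boolean algebras.

\begin{thm}
\label{thmBA}
There is a c.e.\ set of intermediate degree that is low for
$\Sigma$-Feiner and computes a Boolean algebra with no computable
copy.
\end{thm}

This theorem strengthens both Theorem 3.4 and Corollary 1.4
of~\cite{HKM}, and refutes the converse of Corollary 1.3 there. We
prove it in Section~\ref{secBA}.

\subsection*{Notation}

Our general reference is~\cite{Soar1987}. The use of a computation is
the least strict upper bound on its oracle queries, and is at most $s$
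if the computation converges by stage $s$. We write $Z^{[i]}$ for the
set of elements of $Z$ of the form $\langle x,i\rangle$, and
$Z^{[<i]}$ for $\bigcup_{j<i}Z^{[j]}$. A \emph{$Y$-index} for $Z$ is
an $e$ such that $\Phi_e^Y$ is the characteristic function of $Z$.
Throughout, $Y_n=\emptyset^{(n)}$.

Boldface letters denote sequences of sets, as in
$\seq B=(B_n)_{n\in\w}$, and we call $n$ a \emph{level}. We write
$B_n \uleq C_n$ if a $C_n$-index for $B_n$ can be computed from $n$.
This relation is preserved by the jump. We will often use the fact
that if $Y_{n+1}\uleq C_n$ and $C_n$ uniformly computes a $Y_n$-index
for $B_n$, then $B_n' \uleq C_n$.

\section{Parameters and Other Basic Results}
\label{secBasic}

It is convenient to attach Feiner classes to arbitrary sequences. Let
$\Sigma[\seq B]$ be the class of sets
$\{n:\Phi_e^{B_n}(n)\converges\}$, and let $\Delta[\seq B]$ be the
class of sets with characteristic function of the form
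$n\mapsto\Phi_e^{B_n}(n)$. When $B_n=X^{(n)}$ we write $\Sigma(X)$ and
$\Delta(X)$. All these classes are closed under finite variants,
finite unions, and intersections with computable sets. A set is in
$\Delta[\seq B]$ if and only if it and its complement are in
$\Sigma[\seq B]$.

For two such classes $\mathcal C,\mathcal D$ and a computable set $R$,
write $\mathcal C\subseteq_R\mathcal D$ if every subset of $R$ in
$\mathcal C$ is in $\mathcal D$. This relation depends only on the
levels $n\in R$ of the two sequences. By the closure properties,
$\Sigma[\seq B]\subseteq_R\Sigma[\seq C]$ implies
$\Delta[\seq B]\subseteq_R\Delta[\seq C]$. Moreover, an inclusion can
be checked separately on the pieces of a finite computable partition
of $\w$.

\begin{lemma}
\label{lemParam}
Let $R=\{m: m\equiv a-1 \bmod b\}$. Then
$\Sigma^0_{(bn+a)}(X)\subseteq\Sigma^0_{(bn+a)}(Z)$ if and only if
$\Sigma(X)\subseteq_R\Sigma(Z)$. The same holds for $\Delta$.
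\end{lemma}

\begin{proof}
Modulo finite sets, $S\mapsto\{bn+a-1: n\in S,\ n\geq1\}$ is a
bijection from the subsets of $\w$ to the subsets of $R$. For every
$X$, a set is in $\Sigma^0_{(bn+a)}(X)$ if and only if its image is in
$\Sigma(X)$, and likewise for $\Delta$.
\end{proof}

In particular, $X\leq_\Sigma Z$ is equivalent to
$\Sigma(X)\subseteq\Sigma(Z)$ and implies the inclusion for every
choice of $a,b$. The same is true of $\leq_\Delta$.

\begin{lemma}
\label{lemDiag}
If $R$ is infinite and computable, then
$\Delta(\emptyset')\nsubseteq_R\Delta(\emptyset)$.
\end{lemma}

\begin{proof}
Let $R=\{r_0<r_1<\cdots\}$. The set
$\{r_e:\Phi_e^{Y_{r_e}}(r_e)\diverges\}$ is in $\Delta(\emptyset')$
and not in $\Sigma(\emptyset)$.
\end{proof}

\begin{defn}
\label{defnConfig}
A \emph{Feiner configuration} is a countable set $P$ with preorders
$\sqsubseteq_\Sigma$ and $\sqsubseteq_\Delta$ and elements $\bot$ and
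$\top$ such that, for all $p,q\in P$:
\begin{enumerate}
\item if $p\sqsubseteq_\Sigma q$, then $p\sqsubseteq_\Delta q$;
\item $\bot\sqsubseteq_\Sigma p\sqsubseteq_\Sigma\top$;
\item $\top\not\sqsubseteq_\Delta\bot$;
\item if $p\sqsubseteq_\Delta\bot$ and $\top\sqsubseteq_\Delta q$,
then $p\sqsubseteq_\Sigma q$.
\end{enumerate}
\end{defn}

\begin{prop}
\label{propLaws}
The c.e.\ sets, with $\leq_\Sigma$, $\leq_\Delta$, $\emptyset$, and
$\emptyset'$, form a Feiner configuration.
\end{prop}

\begin{proof}
We noted (1) above, (2) holds because Turing reducibility implies
$\leq_\Sigma$, and (3) follows from Lemma~\ref{lemDiag}. If
$X\leq_\Delta\emptyset$ and $\emptyset'\leq_\Delta Z$, then
Lemma~\ref{lemParam} gives
\[
\Sigma(X)\subseteq\Delta^0_{(n+2)}(X)\subseteq
\Delta^0_{(n+2)}(\emptyset)=\Delta(\emptyset')\subseteq\Delta(Z)
\subseteq\Sigma(Z). \qedhere
\]
\end{proof}

The next lemma will reduce the realization of arbitrary configurations
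to that of a chain with four elements. Call a subset of $\w$
\emph{periodic} if it is a finite union of residue classes. The
periodic sets form a countable atomless Boolean algebra, so every
nontrivial countable Boolean algebra embeds into them.

\begin{lemma}
\label{lemFour}
For each Feiner configuration $P$ there are computable functions
$c_p:\w\to\{0,1,2,3\}$, for $p\in P$, such that $c_\bot$ is constantly
$0$, $c_\top$ is constantly $3$, and the following hold.
\begin{itemize}
\item[(a)] If $p\sqsubseteq_\Sigma q$, then $c_p(j)\leq c_q(j)$ for
all $j$. Otherwise, this inequality fails for infinitely many $j$.
\item[(b)] If $p\sqsubseteq_\Delta q$, then
$\lfloor c_p(j)/2\rfloor\leq\lfloor c_q(j)/2\rfloor$ for all $j$.
Otherwise, this inequality fails for infinitely many $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of maps $h:P\to\{0,1,2,3\}$ with $h(\bot)=0$
and $h(\top)=3$ such that $p\sqsubseteq_\Sigma q$ implies
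$h(p)\leq h(q)$, and $p\sqsubseteq_\Delta q$ implies
$\lfloor h(p)/2\rfloor\leq\lfloor h(q)/2\rfloor$. Define
\[
h_q(r)=\begin{cases}
0&\text{if } r\sqsubseteq_\Sigma q,\\
3&\text{if } r\not\sqsubseteq_\Delta q,\\
1&\text{otherwise,}
\end{cases}
\qquad
h^p(r)=\begin{cases}
3&\text{if } p\sqsubseteq_\Sigma r,\\
0&\text{if } p\not\sqsubseteq_\Delta r,\\
2&\text{otherwise.}
\end{cases}
\]
By (1) and (2), $h_q\in\Omega$ whenever
$\top\not\sqsubseteq_\Delta q$, and $h^p\in\Omega$ whenever
$p\not\sqsubseteq_\Delta\bot$. In particular $\Omega\neq\emptyset$, by
(3).

If $p\not\sqsubseteq_\Delta q$, then $\top\not\sqsubseteq_\Delta q$,
so $h_q\in\Omega$, and we have $h_q(p)=3$ and $h_q(q)=0$. If
$p\not\sqsubseteq_\Sigma q$, then by (4) at least one of $h_q$ and
$h^p$ is in $\Omega$, and each of them has a larger value at $p$ than
at $q$.

Let $\Omega_{p,i}=\{h\in\Omega:h(p)=i\}$. These sets generate a
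countable algebra of subsets of $\Omega$. Let $\iota$ embed it into
the periodic sets, and put $c_p(j)=i$ when $j\in\iota(\Omega_{p,i})$.
The set of $j$ with $c_p(j)=i$ and $c_q(j)=i'$ is infinite if
$\Omega_{p,i}\cap\Omega_{q,i'}\neq\emptyset$, and empty otherwise. The
lemma follows.
\end{proof}

\section{Realizing Sequences by C.E.\ Sets}
\label{secTowers}

In this section we characterize the classes $\Sigma(A)$, for c.e.\ $A$,
in terms of sequences. The characterization lets us prescribe the
behavior of a c.e.\ set one level at a time.

\begin{defn}
A sequence $\seq B$ is \emph{uniformly CEA} if
$B_n\uequiv Y_n\oplus V_n$, where $V_n$ is c.e.\ in $Y_n$ uniformly in
$n$. It is a \emph{tower} if, in addition, $B_n'\uleq B_{n+1}$.
\end{defn}

If $A$ is c.e., then $(A^{(n)})_{n\in\w}$ is a tower. A general tower
can have new information at each level, since $B_{n+1}$ need not be
computable from $B_n'$. Sequences compared by uniform reductions also
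underlie Soskov's $\w$-enumeration degrees~\cite{Sosk2007}.

The next proof uses Sacks's jump inversion~\cite{Sack1963}, carried
out above a given c.e.\ set as in Robinson~\cite{Robi1971}, together
with the fixed point argument of~\cite[Corollary VIII.3.5]{Soar1987}.
The idea of protecting the computations $\Phi_e(n)$, $e\leq n$, at
level $n$ comes from~\cite[Theorem 3.4]{HKM}. We give the full
construction, since its uniformity is essential.

\begin{thm}
\label{thmTower}
For every tower $\seq B$ there is a c.e.\ set $A$ such that
$B_n\uleq A^{(n)}$, $\Sigma(A)=\Sigma[\seq B]$, and
$\Delta(A)=\Delta[\seq B]$.
\end{thm}

\begin{proof}
We may assume that $B_n=Y_n\oplus V_n$. Given $n$ and an index for a
set $C_n$ that is c.e.\ in $Y_{n+1}$, we will build a $Y_n$-c.e.\ set
$U_n$ such that $G_n=B_n\oplus U_n$ has the following properties,
uniformly in $n$ and the index.
\begin{itemize}
\item[(a)] $G_n'\equiv_{\mathrm T} B_n'\oplus C_n$.
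\item[(b)] $\{e\leq n:\Phi_e^{G_n}(n)\converges\}$ is c.e.\ in $B_n$.
\end{itemize}

Let us first see that this suffices. For an index $c$, apply the
construction to
\[
C_n=V_{n+1}\oplus\{z:\langle z,n+1\rangle\in W_c^{Y_{n+1}}\}.
\]
There is a computable $h$ with
$U_n=\{z:\langle z,n\rangle\in W_{h(c)}^{Y_n}\}$ for all $n$. By the
Recursion Theorem, choose $c$ with $W_c^Z=W_{h(c)}^Z$ for all $Z$.
Then $C_n=V_{n+1}\oplus U_{n+1}$. As
$Y_{n+1}\uleq B_n'\uleq B_{n+1}$, property (a) gives
$G_n'\uequiv G_{n+1}$. So $A=G_0$ is c.e., and effective induction on
$n$ gives $A^{(n)}\uequiv G_n$. Hence $B_n\uleq A^{(n)}$ and
$\Sigma[\seq B]\subseteq\Sigma(A)$. By (b), each member of $\Sigma(A)$
differs finitely from a member of $\Sigma[\seq B]$. So the
$\Sigma$-classes agree, and therefore the $\Delta$-classes do too.

We now fix $n$ and drop it from the subscripts, which will denote
stages. The construction is computable in $Y$. Since $C$ is
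$\Sigma^0_2(Y)$, we can find a $Y$-c.e.\ set $D$ such that $D^{[i]}$ is
a finite initial segment of $\w^{[i]}$ if $i\in C$, and is all of
$\w^{[i]}$ otherwise. Give the pair $(e,x)$ \emph{rank} $0$ if
$e\leq n$ and $x=n$, and rank $\langle e,x\rangle+1$ otherwise.

Let $U_0=\emptyset$, $B_s=Y\oplus V_s$, and $G_s=B_s\oplus U_s$. Let
$a_0=0$, and for $s>0$ let
$a_s=\min((G_s\setminus G_{s-1})\cup\{s\})$. The pair $(e,x)$ is
\emph{believed at $s$} if $\Phi_{e,s}^{G_s}(x)$ converges with use at
most $a_s$. Let $r(i,s)$ be the largest use of a pair of rank at most
$i$ that is believed at $s$, or $0$ if there is none. Put
\[
U_{s+1}=U_s\cup\bigcup_i\{z\in D_s^{[i]}:z\geq r(i,s)\}.
\]

Since $a_s$ tends to infinity, there are infinitely many $s$ such that
$a_s\leq a_t$ for all $t\geq s$. At such a stage
$G_s\uhr a_s=G\uhr a_s$, so all believed computations are correct.
Hence $r(i,s)\leq r(i)$ at these stages, where $r(i)$ is the largest
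use of a convergent computation $\Phi_e^G(x)$ with $(e,x)$ of rank at
most $i$, or $0$ if there is none. Therefore
\begin{equation}
\label{eqnThick}
D^{[i]}\setminus[0,r(i))\subseteq U^{[i]}\subseteq D^{[i]}.
\end{equation}
It follows that $C(i)=1-\lim_xU(\langle x,i\rangle)$, so $G'$ computes
$B'\oplus C$ uniformly.

We claim that, for $(e,x)$ of rank $i$, we have
$\Phi_e^G(x)\converges$ if and only if $(e,x)$ is believed at some
stage $s$ with a use $u$ such that
\begin{equation}
\label{eqnCorrect}
B_s\uhr u=B\uhr u \qquad\text{and}\qquad
U_s^{[<i]}\uhr u=U^{[<i]}\uhr u.
\end{equation}
If the computation converges, any large $s$ will do. Conversely,
suppose $s$ and $u$ are as stated. We show by induction on $t\geq s$
that $G_t\uhr u=G_s\uhr u$ and $(e,x)$ is believed at $t$. If this
holds at $t$, then $r(j,t)\geq u$ for all $j\geq i$. Together with
(\ref{eqnCorrect}), this shows that no number below $u$ enters $G$ at
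stage $t+1$. As $u\leq s$, we get $a_{t+1}\geq u$, which completes the
induction. The claim follows, and $u$ is the true use.

For $i=0$ the condition in the claim is $\Sigma^0_1(B)$, which proves
(b). To finish (a), we use the oracle $B'\oplus C$ to compute
$Y$-indices for the sets $U^{[<i]}$ by recursion on $i$. Given one for
$U^{[<i]}$, the condition in the claim is $\Sigma^0_1(B)$ for each of
the finitely many pairs of rank at most $i$. So we can decide which of
these computations converge and find $r(i)$. From $C(i)$ and $Y'$ we
obtain a $Y$-index for $D^{[i]}$, and from $Y'$ we obtain
$U\uhr r(i)$. By (\ref{eqnThick}), these give a $Y$-index for
$U^{[i]}$. This recursion decides the convergence of every
$\Phi_e^G(x)$, so it computes $G'$.
\end{proof}

\section{The Feiner Classes of the Intermediate Degrees}
\label{secMain}

We begin by replacing the jumps of a c.e.\ set with finitely many
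convergence times at each level. This coding adapts the one used for
$\emptyset'$ in~\cite[Theorem 3.5]{HKM}.

Fix a c.e.\ set $X$. Choose $X_n=Y_n\oplus V_n\uequiv X^{(n)}$ with
$V_n$ uniformly c.e.\ in $Y_n$, and let $X_{n,s}=Y_n\oplus V_{n,s}$.
Let $\tau(e,n)$ be the least $s$ such that $\Phi_{e,s}^{X_{n,s}}(n)$
converges and $X_{n,s}$ agrees with $X_n$ below the use. If there is
no such $s$, let $\tau(e,n)=\infty$. Thus $\tau(e,n)<\infty$ if and
only if $\Phi_e^{X_n}(n)\converges$. For $F\subseteq[0,n]$, let
\[
T_n(F)=\{\langle s,e\rangle: e\in F \text{ and } s<\tau(e,n)\}.
\]
This set is computable in $X_n$. It is also c.e.\ in $Y_n$, because
$s<\tau(e,n)$ says that each computation seen by stage $s$ is
eventually injured. If $e\in F$, then $Y_n\oplus T_n(F)$ can simulate
$\Phi_e^{X_n}(n)$ by searching for $\tau(e,n)$. All of this is
uniform. Finally, let $E_0=\emptyset$ and
\[
E_{n+1}=\{e\leq n:\tau(e,n)<\infty\},\qquad
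J_n=Y_n\oplus E_n,\qquad K_n=J_n\oplus T_n([0,n]).
\]

\begin{lemma}
\label{lemJK}
The sequences $\seq J$ and $\seq K$ are uniformly CEA, and:
\begin{itemize}
\item[(a)] $J_n\uleq K_n\uleq X^{(n)}$ and $\Sigma[\seq K]=\Sigma(X)$;
\item[(b)] $J_n'\uleq Y_{n+1}$;
\item[(c)] $J_{n+1}$ uniformly computes a $Y_n$-index for $K_n$, and
so $K_n'\uleq J_{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $E_{n+1}$ is uniformly c.e.\ in $X_n$. Hence it is uniformly
c.e.\ in $Y_{n+1}$ and uniformly computable in $X^{(n+1)}$. With the
remarks above, this gives the first assertion and the reductions in
(a). The equality in (a) holds because $K_n$ can simulate
$\Phi_e^{X_n}(n)$ whenever $n\geq e$.

Since $E_n\subseteq[0,n)$ is c.e.\ in $Y_n$, the oracle $Y_{n+1}$ finds
its canonical index, which proves (b). The oracle $J_{n+1}$ can do the
same. It also knows which $\tau(e,n)$ with $e\leq n$ are finite, and
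can find their values using $Y_{n+1}$. This proves (c).
\end{proof}

The next lemma separates the two hierarchies. To diagonalize against a
$\Sigma$-definition at level $n$, we want to change an oracle without
disturbing any $\Delta$-definition. So we first wait for the
$\Delta$-definitions to converge at $n$. We cannot tell which indices
converge at every level, but $Y_n$ can tell which have converged at
all levels up to $n-2$. If we wait in vain, we find out two levels
later, discard the index responsible, and try again. This way of
looking back is in the spirit of Ladner's delayed
diagonalization~\cite{Ladn1975}.

\begin{lemma}
\label{lemSplit}
There are uniformly CEA sequences $\seq B^-$ and $\seq B^+$ such that:
\begin{itemize}
\item[(a)] $J_n\uleq B^-_n\uleq B^+_n$ and $(B^+_n)'\uleq J_{n+1}$;
\item[(b)] $\Delta[\seq B^-]=\Delta[\seq B^+]=\Delta(X)$;
\item[(c)] $\Sigma[\seq B^+]\nsubseteq_R\Sigma[\seq B^-]$ for every
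infinite computable set $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R_0,R_1,\dots$ list the infinite computable sets so that the
relation $m\in R_j$ is computable in $\emptyset''$. By recursion on
$n$, we define parameters $k_n$, $F_n^-$, $F_n^+$, the sets $B_n^-$
and $B_n^+$, and whether level $n$ is \emph{ready}.

Say that $k=\langle j,d\rangle$ is \emph{met at $m$} if $k_m=k$,
$m\in R_j$, and $m$ is ready. Let $k_n$ be the least number not met at
any $m\leq n-2$. Then $k_n\leq n$, and $k_n$ is nondecreasing in $n$.
Let
\begin{align*}
F_n^-&=\{e<k_n:\Phi_e^{X_m}(m)\converges\text{ for all }m\leq n-2\},\\
F_n^+&=\{e<k_n:\Phi_e^{B_m^+}(m)\converges\text{ for all }m\leq n-2\}.
\end{align*}
Put $Q_n=E_n\oplus T_n(F_n^-)$ and $B_n^-=Y_n\oplus Q_n$. From $n$ and
$F_n^-$ we get a $Y_n$-computable enumeration $(Q_{n,t})_{t\in\w}$ of
$Q_n$ by finite sets. Let $t_n$ be the least $t$ with $Q_{n,t}=Q_n$,
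or $\infty$ if there is none. Thus $t_n<\infty$ if and only if
$\Phi_e^{X_n}(n)\converges$ for all $e\in F_n^-$.

Level $n$ is ready if $t_n<\infty$ and
$\Phi_e^{B_n^-\oplus\emptyset}(n)\converges$ for all $e\in F_n^+$. In
that case let $u_n$ be the maximum of $t_n$ and the uses of these
computations. Writing $k_n=\langle j,d\rangle$, let
\[
M_n=\begin{cases}
\{u_n\}&\text{if $n$ is ready and }\Phi_d^{B_n^-}(n)\converges,\\
\emptyset&\text{otherwise,}
\end{cases}
\]
and let $B_n^+=B_n^-\oplus M_n$.

\smallskip
\emph{The sequences are uniformly CEA.}
We first argue uniformly in $n$ and the parameters at level $n$. The
relation $t<t_n$ is c.e.\ in $Y_n$, and hence so is $t\leq t_n$. These
relations are also computable in $B_n^-$, since $E_n\subseteq[0,n)$
and $T_n(F_n^-)$ consists of initial segments of the finitely many
columns in $F_n^-$. So readiness is a $\Sigma^0_1(B_n^-)$ condition,
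$B_n^-$ can find $u_n$ when $n$ is ready, and we can find a
c.e.\ operator $W$ with $M_n=W^{B_n^-}$. The set
\[
\widehat M_n=\{\langle z,t\rangle: t<t_n\}\cup
\{\langle z,t\rangle: t\leq t_n\text{ and }
z\in W^{Y_n\oplus Q_{n,t}}\}
\]
is c.e.\ in $Y_n$. Its $t$th column is full if $t<t_n$, is a copy of
$M_n$ if $t=t_n$, and is empty if $t>t_n$. So $B_n^+$ computes
$\widehat M_n$. Conversely, since $u_n\geq t_n$, we have $z\in M_n$ if
and only if $t_n\leq z$ and $\langle z,t_n\rangle\in\widehat M_n$.
Thus $B_n^+\equiv_{\mathrm T}Y_n\oplus(Q_n\oplus\widehat M_n)$.

In particular, given the parameters at level $m$, the oracle $Y_{m+1}$
computes $B_m^+$. So $Y_{m+2}$ decides whether $m$ is ready and
whether $\Phi_e^{B_m^+}(m)\converges$. It also decides whether
$\Phi_e^{X_m}(m)\converges$ and whether $m\in R_j$. By following the
recursion, $Y_n$ can therefore compute the parameters at all levels up
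to $n$, uniformly in $n$. Hence the previous paragraph is uniform in
$n$ alone, as required.

\smallskip
\emph{Proof of (a).}
The first two reductions are immediate. By Lemma~\ref{lemJK}(c),
$J_{n+1}$ computes a $Y_n$-index for $B_n^-$. Using this index and
$Y_{n+1}$, it decides whether $M_n$ is empty, and finds $u_n$ if not.
So it uniformly computes a $Y_n$-index for $B_n^+$.

\smallskip
\emph{Every $k$ is met.}
Otherwise $k_n$ is eventually equal to the least
$k=\langle j,d\rangle$ that is never met. For all large $n$ we then
have
\[
F_n^-=\{e<k:\forall m\ \Phi_e^{X_m}(m)\converges\},\qquad
F_n^+=\{e<k:\forall m\ \Phi_e^{B_m^+}(m)\converges\}.
\]
Take such an $n$ in $R_j$. The first equation gives $t_n<\infty$. If
$n$ were not ready, then $B_n^+=B_n^-\oplus\emptyset$, and the second
equation would show that $n$ is ready. So $n$ is ready and $k$ is met
at $n$, a contradiction. It follows that $k_n$ tends to infinity.

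\smallskip
\emph{Proof of (b).}
As $B_n^-\uleq X^{(n)}$ and $B_n^-\uleq B_n^+$, the class
$\Delta[\seq B^-]$ is contained in the other two. Suppose that
$S(n)=\Phi_e^{X_n}(n)$ for all $n$. For almost all $n$ we have
$e\in F_n^-$, so that $B_n^-$ can simulate this computation. Hence
$S\in\Delta[\seq B^-]$. Now suppose that $S(n)=\Phi_e^{B_n^+}(n)$ for
all $n$. For almost all $n$ we have $e\in F_n^+$, and then
$S(n)=\Phi_e^{B_n^-\oplus\emptyset}(n)$. Indeed, either
$M_n=\emptyset$, or the latter computation converges with use at most
$u_n$. So again $S\in\Delta[\seq B^-]$.

\smallskip
\emph{Proof of (c).}
Fix $j$. The set
$S=\{n\in R_j: n\text{ is ready and }u_n\notin M_n\}$ is in
$\Sigma[\seq B^+]$. Given $d$, let $\langle j,d\rangle$ be met at $m$.
Then $m\in S$ if and only if $\Phi_d^{B_m^-}(m)\diverges$. So
$S\notin\Sigma[\seq B^-]$.
\end{proof}

We can now build towers by using different sequences at different
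levels, as is done with even and odd levels in~\cite[Theorem
3.6]{HKM}. To treat all parameters at once, we use the blocks
$I_j=[j^2,(j+1)^2)$. Any infinite union of blocks has infinite
intersection with every residue class, even after the last element of
each block is removed.

\begin{thm}
\label{thmSplit}
Let $X$ be a c.e.\ set and let $(P,\sqsubseteq)$ be a countable partial
order. There are c.e.\ sets $A_p$, for $p\in P$, such that for all
$p,q\in P$ and all $a\geq0$ and $b\geq1$, we have
$\Delta^0_{(bn+a)}(A_p)=\Delta^0_{(bn+a)}(X)$ and
\[
\Sigma^0_{(bn+a)}(A_p)\subseteq\Sigma^0_{(bn+a)}(A_q)
\iff p\sqsubseteq q.
\]
\end{thm}

\begin{proof}
Embed the Boolean algebra generated by the sets
$\{r:r\sqsubseteq p\}$ into the periodic sets. This gives periodic
sets $N_p$ such that $N_p\subseteq N_q$ if $p\sqsubseteq q$, and
$N_p\setminus N_q$ is infinite otherwise. For $n\in I_j$, let
$B_n^p=B_n^+$ if $j\in N_p$, and $B_n^p=B_n^-$ otherwise. By
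Lemma~\ref{lemSplit}(a), $\seq B^p$ is a tower. Let $A_p$ be given by
Theorem~\ref{thmTower}. By Lemma~\ref{lemSplit}(b),
$\Delta(A_p)=\Delta(X)$.

If $p\sqsubseteq q$, then $B_n^p\uleq B_n^q$, so
$\Sigma(A_p)\subseteq\Sigma(A_q)$. Otherwise, each residue class $R$
contains an infinite computable set of levels at which $B_n^p=B_n^+$
and $B_n^q=B_n^-$. So $\Sigma(A_p)\nsubseteq_R\Sigma(A_q)$ by
Lemma~\ref{lemSplit}(c). Now apply Lemma~\ref{lemParam}.
\end{proof}

Conjectures 3.7 and 3.8 of~\cite{HKM} follow.

\begin{corollary}
There are c.e.\ sets $A$ and $\widetilde A$ such that, for all
$a\geq0$ and $b\geq1$, both are intermediate for $\Sigma^0_{(bn+a)}$,
while $A$ is low for $\Delta^0_{(bn+a)}$ and $\widetilde A$ is high
for $\Delta^0_{(bn+a)}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmSplit} to a two-element chain $p\sqsubset q$.
With $X=\emptyset$, let $A=A_q$. This set is low for
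$\Delta^0_{(bn+a)}$ and not low for $\Sigma^0_{(bn+a)}$. If it were
high for $\Sigma^0_{(bn+a)}$, it would be high for
$\Delta^0_{(bn+a)}$, contradicting Lemma~\ref{lemDiag}. With
$X=\emptyset'$, let $\widetilde A=A_p$ and argue symmetrically.
\end{proof}

We next prove the converse of Proposition~\ref{propLaws}. Here we must
pass from high levels to low ones. A single level of the form $J_n$
lets us do so, since it computes the jump of the level before it while
its own jump is computable from $Y_{n+1}$.

\begin{thm}
\label{thmConfig}
For every Feiner configuration $P$ there are c.e.\ sets $A_p$, for
$p\in P$, such that $A_\bot\equiv_\Sigma\emptyset$,
$A_\top\equiv_\Sigma\emptyset'$, and for all $p,q\in P$ and all
$a\geq0$ and $b\geq1$,
\begin{align*}
\Sigma^0_{(bn+a)}(A_p)\subseteq\Sigma^0_{(bn+a)}(A_q)
&\iff p\sqsubseteq_\Sigma q,\\
\Delta^0_{(bn+a)}(A_p)\subseteq\Delta^0_{(bn+a)}(A_q)
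&\iff p\sqsubseteq_\Delta q.
\end{align*}
\end{thm}

\begin{proof}
Let $\seq L$ be the sequence $\seq B^+$ obtained from $X=\emptyset$.
Lemmas~\ref{lemJK}(a) and~\ref{lemSplit}(a) give $L_n'\uleq Y_{n+1}$.
From now on, let $\seq J$ and $\seq K$ be the sequences obtained from
$X=\emptyset'$, and let $\seq H$ be the corresponding $\seq B^-$. Put
\[
\seq Z^0=\seq Y,\qquad\seq Z^1=\seq L,\qquad
\seq Z^2=\seq H,\qquad\seq Z^3=\seq K.
\]
Then
\begin{gather}
\label{eqnDelta}
\Delta[\seq Z^0]=\Delta[\seq Z^1]=\Delta(\emptyset)\ \subseteq\
\Delta(\emptyset')=\Delta[\seq Z^2]=\Delta[\seq Z^3],\\
\label{eqnSigma}
\Sigma(\emptyset)=\Sigma[\seq Z^0]\subseteq\Sigma[\seq Z^1]\subseteq
\Sigma[\seq Z^2]\subseteq\Sigma[\seq Z^3]=\Sigma(\emptyset').
\end{gather}
The middle inclusion in (\ref{eqnSigma}) holds because
$L_n'\uleq Y_{n+1}$ gives
$\Sigma[\seq L]\subseteq\Delta(\emptyset')=\Delta[\seq H]$. The outer
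two hold because the $\Sigma$-class of any uniformly CEA sequence lies
between $\Sigma(\emptyset)$ and $\Sigma(\emptyset')$.

None of the four inclusions can be reversed on an infinite computable
set. For the outer two in (\ref{eqnSigma}), this follows from
Lemma~\ref{lemSplit}(c) and the bounds just mentioned. For the one in
(\ref{eqnDelta}), and hence for the middle one in (\ref{eqnSigma}), it
follows from Lemma~\ref{lemDiag}.

Take functions $c_p$ as in Lemma~\ref{lemFour}. If $n\in I_j$ is not
the last element of $I_j$, let $B_n^p=Z_n^{c_p(j)}$. If it is the last
element, let
\[
B_n^p=\begin{cases}
Y_n&\text{if } c_p(j)\leq1,\\
J_n&\text{if } c_p(j)\geq2\text{ and }c_p(j+1)\leq1,\\
K_n&\text{if } c_p(j)\geq2\text{ and }c_p(j+1)\geq2.
\end{cases}
\]
The sequence $\seq B^p$ is uniformly CEA. At levels where we used
$\seq Y$, $\seq L$, or $\seq J$, we have
$(B_n^p)'\uleq Y_{n+1}\uleq B_{n+1}^p$. If we used $\seq H$ or
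$\seq K$ at level $n$, then we used $\seq H$, $\seq J$, or $\seq K$ at
level $n+1$. At these levels
$(B_n^p)'\uleq J_{n+1}\uleq B_{n+1}^p$. So $\seq B^p$ is a tower. Let
$A_p$ be given by Theorem~\ref{thmTower}. Since $\seq B^\bot=\seq Y$
and $\seq B^\top=\seq K$, the sets $A_\bot$ and $A_\top$ are as
required.

Suppose that $p\sqsubseteq_\Delta q$. By Lemma~\ref{lemFour}(b) and
$Y_n\uleq J_n\uleq K_n$, we have $B_n^p\uleq B_n^q$ at the last levels
of blocks. Partition the other levels according to the pair
$(c_p(j),c_q(j))$ and apply (\ref{eqnDelta}) to each piece. We obtain
$\Delta(A_p)\subseteq\Delta(A_q)$. If $p\sqsubseteq_\Sigma q$, the
same argument with Lemma~\ref{lemFour}(a) and (\ref{eqnSigma}) gives
$\Sigma(A_p)\subseteq\Sigma(A_q)$.

Suppose that $p\not\sqsubseteq_\Sigma q$. There are $i>i'$ such that
$(c_p(j),c_q(j))=(i,i')$ for infinitely many $j$. So each residue
class $R$ contains an infinite computable set of levels at which
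$B_n^p=Z_n^i$ and $B_n^q=Z_n^{i'}$. Hence
$\Sigma(A_p)\nsubseteq_R\Sigma(A_q)$. If
$p\not\sqsubseteq_\Delta q$, we can take $i\geq2>i'$, and we get
$\Delta(A_p)\nsubseteq_R\Delta(A_q)$. Lemma~\ref{lemParam} completes
the proof.
\end{proof}

\begin{corollary}
The existential theory of the c.e.\ sets in the language with
$\leq_\Sigma$, $\leq_\Delta$, $\emptyset$, and $\emptyset'$, without
equality, is decidable.
\end{corollary}

\begin{proof}
By Proposition~\ref{propLaws} and Theorem~\ref{thmConfig}, an
existential sentence with $k$ variables is true if and only if it
holds in some Feiner configuration with at most $k+2$ elements.
\end{proof}

\begin{rmk}
All the sets in Theorems~\ref{thmSplit} and~\ref{thmConfig} can be
taken to have intermediate degree. A c.e.\ set that is low$_k$ or
high$_k$ is $\Sigma$-equivalent to $\emptyset$ or to $\emptyset'$, and
each of these is $\Sigma$-equivalent to an intermediate
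c.e.\ set~\cite[Proposition 3.1 and Theorems 3.4 and 3.5]{HKM}.
Replacing a set by a $\Sigma$-equivalent one changes none of its
Feiner classes.
\end{rmk}

Using short blocks instead of long ones, we see that the parameters
can matter.

\begin{prop}
\label{propParam}
There is a c.e.\ set that is low for $\Sigma^0_{(3n)}$ and
$\Delta^0_{(3n)}$, and high for $\Sigma^0_{(3n+1)}$ and
$\Delta^0_{(3n+1)}$.
\end{prop}

\begin{proof}
Take $\seq J$ and $\seq K$ for $X=\emptyset'$. Let $B_n$ be $K_n$,
$J_n$, or $Y_n$ according as $n$ is $0$, $1$, or $2$ modulo $3$. By
Lemma~\ref{lemJK} this is a tower. Apply Theorem~\ref{thmTower} and
Lemma~\ref{lemParam}.
\end{proof}

\begin{rmk}
\label{rmkParity}
The proof of parameter independence in~\cite{HKM} changes $a$ by
translating a set (Lemma 2.1 there), but a translation changes $a$
only by a multiple of $b$. Corollary 1.3 of~\cite{HKM} remains true.
By Lemma~\ref{lemParam}, a set that is not low for $\Sigma$-Feiner
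fails to be low for $\Sigma^0_{(2n+4)}$ or for $\Sigma^0_{(2n+3)}$.
The two arguments given in~\cite{HKM}, from theorems of Thurber and of
Kach, cover one case each.
\end{rmk}

\section{Boolean Algebras}
\label{secBA}

A set in a Feiner class carries one bit at each level. To prove
Theorem~\ref{thmBA}, we code a number at each level into a Boolean
algebra, and then show that lowness for $\Sigma$-Feiner does not
control such numbers. As in Feiner's construction, the levels are
separated by Cantor--Bendixson derivatives. The number we code is one
of the Ershov--Tarski invariants of a derivative.

We describe algebras by trees. A \emph{tree} is a nonempty subset $T$
of $\w^{<\w}$ closed under initial segments. Let $\overline T$ be the
set of nodes and infinite paths of $T$. Identifying each point with
its set of finite initial segments makes $\overline T$ a closed
subspace of $2^T$. Its algebra $\B(T)$ of clopen sets is generated by
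the cones $\{x:\sigma\preceq x\}$, for $\sigma\in T$. The nodes are
dense in $\overline T$, and the isolated points are exactly the nodes
with finitely many children. In particular, the full tree $\w^{<\w}$
gives a Cantor space.

A Boolean combination of cones over nodes of a finite subtree of $T$
is nonempty if and only if it contains a node of that subtree. So if
$T$ is c.e.\ in $O$, then $\B(T)$ has an $O$-computable copy. The
\emph{sum} of trees $T_0,T_1,\dots$ is the tree consisting of the root
and the nodes $i^\frown\sigma$ with $\sigma\in T_i$. Its space is the
one-point compactification of the disjoint union of the
$\overline{T_i}$.

For a space $Z$, let $\partial Z$ be the subspace of nonisolated
points. Call a point of $Z$ \emph{mixed} if each of its neighborhoods
contains both an isolated point and a nonempty open set with no
isolated points. Let $\mu(Z)$ be the number of mixed points.

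We use two standard normal forms, both uniform and relativizable.
First, a $\Pi^0_2$ statement can be written as $c=\infty$, where
$c\in\w\cup\{\infty\}$ and the relation $k<c$ is c.e. Second, a
$\Sigma^0_{m+1}$ statement can be written as $\exists w\,\theta_w$,
where the $\theta_w$ are $\Pi^0_m$ and at most one is true. (Take the
least witness. For $m>0$ its minimality is a $\Sigma^0_m$ statement,
which has a unique witness by induction.) Fix a computable bijection
$\#:\w^{<\w}\to\w$ such that $\#\sigma<\#\rho$ whenever $\sigma$ is a
proper initial segment of $\rho$.

The first lemma is a version for trees of the familiar inversion of
the derivative at the cost of two jumps; compare~\cite{AsKn2000}.

\begin{lemma}
\label{lemLift}
From an index for an $O''$-c.e.\ tree $T$ we can compute an index for
an $O$-c.e.\ tree $U$ such that the isolated points are dense in
$\overline U$ and $\partial\overline U\cong\overline T$.
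\end{lemma}

\begin{proof}
Membership in $T$ is $\Sigma^0_3(O)$. Let $w(\sigma)$ be the unique
witness for $\sigma\in T$. Replace each $\sigma\in T$ by the string of
the same length whose $j$th entry is
$2\langle\sigma(j),w(\sigma\uhr(j+1))\rangle$. This gives a
$\Pi^0_2(O)$ tree $T^*$ isomorphic to $T$. Write $\rho\in T^*$ as
$c(\rho)=\infty$, and let
\[
U=\{\sigma:\#\sigma<c(\rho)\text{ for every proper initial segment
$\rho$ of }\sigma\}.
\]
This is an $O$-c.e.\ tree. It contains $T^*$ and every immediate
extension of a node of $T^*$, while a node outside $T^*$ has only
finitely many extensions in $U$. Hence
$\partial\overline U=\overline{T^*}$. Each node of $T^*$ is the limit
of its children with odd last entry, which are isolated. So the
isolated points are dense.
\end{proof}

\begin{lemma}
\label{lemCount}
From a $\Sigma^0_5(O)$ index for a finite set $S$ we can compute an
index for an $O$-c.e.\ tree $T$ such that $\mu(\overline T)=|S|+1$ and
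$\partial^3\overline T$ is nonempty and has no isolated points.
\end{lemma}

\begin{proof}
We work relative to $O$. For a $\Pi^0_2$ statement $\theta$, written
as $c=\infty$, let $T_2(\theta)=\{\sigma:\#\sigma\leq c\}$. Its space
is a Cantor space if $\theta$ is true, and is finite otherwise.

For a $\Sigma^0_3$ statement $\theta$, written as
$\exists w\,\theta_w$ with at most one witness, let $T_3(\theta)$ be
the sum of the $T_2(\theta_w)$. Its space is a convergent sequence
with its limit, together with a disjoint clopen Cantor set if $\theta$
is true. It has no mixed points.

For a $\Pi^0_4$ statement $\theta=\forall j\,\psi_j$, with $\psi_j$ in
$\Sigma^0_3$, let $T_4(\theta)$ be the sum over $i$ of the trees
$T_3(\forall j\leq i\ \psi_j)$. Every summand has isolated points, and
infinitely many summands contain a Cantor set if and only if $\theta$
is true. So the root is mixed if and only if $\theta$ is true, and no
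other point is mixed. Only the root can be isolated in the second
derivative, so the third derivative has no isolated points.

Finally, write $k\in S$ as $\exists w\,\theta_{k,w}$, with
$\theta_{k,w}$ in $\Pi^0_4$ and at most one witness for each $k$. Let
$T$ be the sum of all the $T_4(\theta_{k,w})$ and infinitely many
copies of $\w^{<\w}$. The summands contain $|S|$ mixed points in all,
and the root is mixed. The root is a limit of Cantor sets, so it lies
in $\partial^3\overline T$ and is not isolated there.
\end{proof}

\begin{lemma}
\label{lemCode}
Let $S_n$ be finite and c.e.\ in $A^{(6n+4)}$, uniformly in $n$. There
is an $A$-computable Boolean algebra $\B$ such that, if $\B$ has a
computable copy, then $\{k:k\leq|S_n|\}$ is c.e.\ in $Y_{6n+4}$,
uniformly in $n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemCount} to $S_n$ with $O=A^{(6n)}$ to get a tree
$T_n$. Then apply Lemma~\ref{lemLift} $3n$ times. We obtain uniformly
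$A$-c.e.\ trees $U_n$ such that
$\partial^{3n}\overline{U_n}\cong\overline{T_n}$, and the isolated
points are dense in $\partial^i\overline{U_n}$ for each $i<3n$. Let
$U$ be the sum of the $U_n$, and let $\B$ be an $A$-computable copy of
$\B(U)$.

The space $\partial^{3n}\overline U$ is the one-point compactification
of the disjoint union of the spaces $\partial^{3n}\overline{U_m}$.
Those with $m<n$ have no isolated points. Those with $m>n$, together
with the root, form an open set in which the isolated points are
dense. So all mixed points come from $m=n$, and
\begin{equation}
\label{eqnMu}
\mu(\partial^{3n}\overline U)=|S_n|+1.
\end{equation}

The mixed points of a Stone space form the boundary of the closure of
its set of isolated points. So a clopen set contains no mixed point if
and only if it is the join of an atomic element and an atomless
element, either of which may be zero. Relative to a presentation of
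the clopen algebra, being an atom is $\Pi^0_1$, being atomless is
$\Pi^0_2$, and being atomic is $\Pi^0_3$. Containing a mixed point is
therefore $\Pi^0_4$. The statement $\mu\geq k+1$ says that there are
$k+1$ disjoint elements with this property, so it is $\Sigma^0_5$,
uniformly in $k$.

Taking the derivative corresponds to taking the quotient by the ideal
generated by the atoms, and this ideal is $\Sigma^0_2$. So if $\B$ has
a computable copy, then the clopen algebra of
$\partial^{3n}\overline U$ has a $Y_{6n}$-computable presentation,
uniformly in $n$. By (\ref{eqnMu}), the relation $k\leq|S_n|$ is then
uniformly $\Sigma^0_5(Y_{6n})$, that is, c.e.\ in $Y_{6n+4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBA}]
We build a tower $B_\ell=Y_\ell\oplus M_\ell$. Let $M_\ell=\emptyset$
unless $\ell=6n+4$ for some $n$. In that case we enumerate $M_\ell$
with oracle $Y_\ell$, appointing markers $u_1<u_2<\cdots$ as we go.
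Begin with $u_1=0$. At stage $s$, do the following in order.
\begin{itemize}
\item[(a)] If $\Phi_e^{Y_\ell\oplus\emptyset}(\ell)$ first converges
at stage $s$ for some $e\leq\ell$, appoint the next marker, with value
$s+1$.
\item[(b)] Let $u_k$ be the latest marker. If
$\langle k,n\rangle\in W_{n,s}^{Y_\ell}$, put $u_k$ into $M_\ell$ and
halt.
\end{itemize}
At most $\ell+2$ markers are appointed. Since $M_\ell$ has at most one
element, $Y_{\ell+1}$ finds its canonical index. So
$B_\ell'\uleq Y_{\ell+1}$, and $\seq B$ is a tower. Let $A$ be given
by Theorem~\ref{thmTower}.

Let $\ell=6n+4$ and $e\leq\ell$. If
$\Phi_e^{Y_\ell\oplus\emptyset}(\ell)$ is seen to converge in step
(a), then any number later put into $M_\ell$ exceeds its use. Hence
$\Phi_e^{B_\ell}(\ell)\converges$ if and only if either this
convergence is seen in step (a), or the procedure halts by enumerating
some $u$ and $\Phi_e^{Y_\ell\oplus\{u\}}(\ell)\converges$. This
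condition is uniformly $\Sigma^0_1(Y_\ell)$. Thus
$\Sigma(A)=\Sigma[\seq B]=\Sigma(\emptyset)$, and $A$ is low for
$\Sigma$-Feiner.

Let $S_n$ be the set of $k$ such that $u_k$ is appointed at level
$\ell=6n+4$ and $u_k\notin M_\ell$. This set is finite and uniformly
c.e.\ in $B_\ell$, hence in $A^{(6n+4)}$. Let $u_k$ be the last marker
appointed at this level. If the procedure halts, then $|S_n|=k-1$ and
$\langle k,n\rangle\in W_n^{Y_\ell}$. If it does not, then $|S_n|=k$
and $\langle k,n\rangle\notin W_n^{Y_\ell}$. So for every $n$,
\[
\{k:k\leq|S_n|\}\neq\{k:\langle k,n\rangle\in W_n^{Y_{6n+4}}\}.
\]
It follows that the sets on the left are not uniformly c.e.\ in
$Y_{6n+4}$. By Lemma~\ref{lemCode}, $A$ computes a Boolean algebra
with no computable copy.

It remains to see that $A$ is intermediate. If $A$ were low$_m$, then
$Y_\ell$ would compute $A^{(\ell)}$ uniformly for $\ell\geq m$. The
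finite sets $S_n$ would then be uniformly c.e.\ in $Y_{6n+4}$,
contradicting the previous paragraph. If $A$ were high$_m$, then
$\Delta(\emptyset')\subseteq\Delta(A)=\Delta(\emptyset)$,
contradicting Lemma~\ref{lemDiag}.
\end{proof}

Our results leave the following questions open.

\begin{question}
Are the partial orders induced on the c.e.\ sets by $\leq_\Sigma$ and
by $\leq_\Delta$ dense?
\end{question}

\begin{question}
Does every c.e.\ set of intermediate degree compute a Boolean algebra
with no computable copy?
\end{question}

\end{document}
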